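\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\D}{\mathcal D}
\newcommand{\En}{\mathcal E}
\newcommand{\Fr}{\mathcal F}
\newcommand{\Ex}{\mathbb E}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}

\title{Phase diagrams of two-dimensional turbulence equilibria beyond the low-energy limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Minimizers of energy--Casimir variational problems are steady states and statistical equilibria of the 2D Euler equations. Corvellec and Bouchet classified their phase transitions at low energy through the quartic Taylor coefficient $a_4$ of an even Casimir. We remove the low-energy restriction on doubly periodic rectangles of any aspect ratio, on a family of oblique tori and in short channels. For a general even, superquadratic Casimir, we prove that every canonical equilibrium is a parallel flow. The entire canonical phase diagram is given by the convex envelope of one explicit function of one variable. The proof rests on an averaging inequality for the energy, which also holds on the sphere. At fixed energy on the square torus, tanh-like relations select parallel flows and sinh-like relations select dipoles, whatever the energy. In particular, we solve the Miller--Robert--Sommeria problem for two symmetric vorticity levels. In an arbitrary domain, we obtain the first-order line near the tricritical point, with its prefactor and for any multiplicity of the critical mode.
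\end{abstract}

\section{Introduction}

A turbulent two-dimensional flow gathers its energy into a few jets or vortices of the size of the domain. Equilibrium statistical mechanics aims to predict which of these structures appears. In the Miller--Robert--Sommeria (MRS) theory \cite{Miller,RS}, the coarse-grained vorticity $q$ maximizes a mixing entropy, given the invariants of the Euler equations. Large classes of MRS equilibria are obtained \cite{B08,EHT} from the simpler problem
\begin{equation}\label{micro}
C_s(E)=\min_q\{\av{s(q)}\ |\ \En[q]=E,\ \av q=0\}.
\end{equation}
Here $s$ is convex, $\En$ is the kinetic energy, and brackets denote the domain average. A phase diagram records how the minimizers change with $E$, with $s$ and with the domain.

For quadratic $s$ the phase diagrams are known \cite{CS,VB}. For even $s(q)=q^2/2-a_4q^4/4+\dots$, Corvellec and Bouchet \cite{CB} used Lyapunov--Schmidt reduction around the state of rest. They found that the transition in the canonical ensemble is of second order for $a_4<0$ and of first order for $a_4>0$, with a tricritical point in between. They located the first-order line numerically, and they left high energies open. On the square torus, Bouchet and Simonnet \cite{BS} found, again at low energy, that \eqref{micro} selects a parallel flow for $a_4<0$ and a dipole for $a_4>0$. Related perturbative results appear in \cite{Chavanis,QM}.

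Less is known at finite energy. Yin, Montgomery and Clercx \cite{YMC} compared the entropies of computed parallel flows and dipoles on the torus, and found that they can be very close. MRS equilibria on the sphere have been computed in \cite{RI}. Coti Zelati and Delgadino \cite{CZD} proved uniqueness and ensemble equivalence at all energies for bounded vorticity of one sign in a disk, where radial rearrangement reduces the problem to one dimension. On a torus, rearrangement does not decide between a parallel flow and a dipole, since both are symmetric and monotone in each direction.

In this paper we decide this competition without any expansion. We replace an arbitrary field by a random parallel flow. On average, this preserves all even Casimirs and does not decrease the energy. The local normal form of \cite{CB} then gives way to an exact formula, valid at every temperature.

Section \ref{sec:res} gives the definitions and the general results. Section \ref{sec:ex} works out the family of Casimirs used as an example in \cite{CB}. Section \ref{sec:app} gives applications to the MRS theory and to nonlinear stability, and lists what remains open. The proofs are in the appendices.

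\section{Definitions and general results}\label{sec:res}

We consider the Euler equations
\[
\partial_tq+\mathbf v\cdot\nabla q=0,\qquad \mathbf v=\nabla^\perp\psi,\qquad q=\Delta\psi ,
\]
with energy $\En[q]=-\frac12\av{\psi q}$. The connected domain $\D$ is either a closed surface or a bounded Lipschitz domain with $\psi=0$ on its walls. Fields $q$ belong to $L^2$ and have zero circulation, $\av q=0$. When there are walls, this constraint may also be dropped. As in \cite{CB}, we call that variant the case $\gamma=0$.

It is convenient to specify the Casimir through $f=(s')^{-1}$. Throughout, $f:\mathbb R\to\mathbb R$ is smooth and odd, $f'>0$, $f'(0)=1$, and $f$ is not linear on any neighbourhood of $0$. We set
\[
\Phi(u)=\int_0^uf,\qquad s(q)=\sup_u\,[qu-\Phi(u)]=\frac{q^2}2-\frac{a_4}4q^4-\frac{a_6}6q^6+O(q^8).
\]
Thus $s=+\infty$ for $|q|>M:=\sup f$. We call $f$
\begin{itemize}
\item \emph{confining} if $f(u)/u\to0$ as $u\to\infty$, which includes every bounded $f$;
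\item \emph{tanh-like} if it is confining and $f(u)/u$ is strictly decreasing for $u>0$;
\item \emph{sinh-like} if $f'$ is strictly increasing for $u>0$ and $f$ grows at most exponentially.
\end{itemize}

\subsection{The relaxed problem and ensemble equivalence}

Write $b=-\beta$, where $\beta$ is the inverse temperature. The canonical problem is
\begin{equation}\label{canon}
F(b)=\min_q\Fr[q],\qquad \Fr[q]=\av{s(q)}-b\,\En[q].
\end{equation}
Only $b>0$ is of interest. For confining $f$ the minimum exists for every $b$. By an \emph{equilibrium} we always mean a global minimizer, of \eqref{canon} (canonical) or of \eqref{micro} (microcanonical).

If some canonical equilibrium at $b$ has energy $E$, then the microcanonical equilibria at $E$ are exactly the canonical equilibria at $b$ with that energy. The ensembles are then \emph{equivalent} at $E$. A \emph{first-order transition} is a value of $b$ at which equilibria of different energies coexist.

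\subsection{Tricritical point in an arbitrary domain}

Define
\[
\lambda_c=\min_{q\neq0}\frac{\av{q^2}}{2\En[q]},\qquad b_c=\inf_{q\ne0}\frac{\av{s(q)}}{\En[q]}\le\lambda_c .
\]
Let $\Sigma$ be the set of minimizers $e$ of the first quotient with $\av{e^2}=1$. It is the unit sphere of a finite-dimensional space of bounded functions. The state of rest is the only canonical equilibrium for $b<b_c$, and it is not an equilibrium for $b>b_c$.

\begin{theorem}\label{th:first}
Let $\D$ be arbitrary, with zero circulation or with $\gamma=0$, and let $f$ be confining.
\begin{itemize}
\item[(i)] If $s(q)>q^2/2$ for all $q\neq0$, then $b_c=\lambda_c$ and the equilibrium energy tends to $0$ as $b\downarrow b_c$.
\item[(ii)] If $b_c<\lambda_c$, the transition at $b_c$ is of first order. This happens whenever $a_4>0$. It can also be arranged, whatever $a_4$, by changing $f$ only outside $[-1,1]$.
\item[(iii)] Let $s=s_0-a_4g$ be a family of such Casimirs with the same $M<\infty$, where $s_0$ and $g$ are continuous on $[-M,M]$. Assume that $g=q^4/4+O(q^6)$, that $s_0=q^2/2+\mu q^6/6+O(q^8)$ with $\mu>0$, and that $s_0>q^2/2$ for $q\ne0$. Then, as $a_4\downarrow0$,
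\begin{equation}\label{line}
1-\frac{b_c}{\lambda_c}=\frac{3a_4^2}{16\mu}\,\max_{e\in\Sigma}\frac{\av{e^4}^2}{\av{e^6}}+o(a_4^2).
\end{equation}
\end{itemize}
\end{theorem}

The proof is in appendix \ref{ap:gen}. The theorem establishes the tricritical picture of \cite{CB} for global minimizers, with no assumption that the critical mode is simple. Part (ii) also shows that Taylor coefficients cannot determine the full phase diagram, or even the order of the first transition. A global tool is needed.

\subsection{An averaging inequality}

We use three kinds of domain.
\begin{itemize}
\item[(T)] \emph{Tori.} After a choice of the unit of length and of a reduced lattice basis, every flat torus has coordinates $(x,y)\in(\mathbb R/2\pi\mathbb Z)^2$ in which the eigenvalue of $-\Delta$ on $e^{i(mx+ny)}$ is
\[
\Lambda(m,n)=n^2+2cmn+dm^2,\qquad 0\le c\le\tfrac12,\quad d\ge1 .
\]
We require $1+d-2c\ge8/5$. This includes all rectangles ($c=0$) and in particular the square ($c=0$, $d=1$). It excludes only a neighbourhood of the hexagonal torus ($c=\frac12$, $d=1$).
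\item[(C)] \emph{Short channels}, with walls at $y=0$ and $y=2\pi$ and period at most $2\pi$ along the walls.
\item[(S)] \emph{The unit sphere.}
\end{itemize}

To a field $q$ on a torus we associate a random parallel flow $\tilde q$. Choose independently two uniform angles $\xi,\theta$ and a sign $\sigma=\pm1$ with probabilities $(1\pm c)/2$. Set
\begin{equation}\label{fold}
\tilde q(y)=q(\xi+\sigma y,\,y)\quad\text{for }\theta<y<\theta+\pi,\qquad \tilde q(y+\pi)=-\tilde q(y).
\end{equation}
In words, we read $q$ along half of a random diagonal and continue the result antiperiodically. On the sphere, we keep $q$ on a uniformly random hemisphere and continue it by $\tilde q(-\mathbf r)=-\tilde q(\mathbf r)$. Let $\Ex$ denote the expectation.

\begin{theorem}\label{th:av}
On (T) and (S), for every $q\in L^2$ of zero mean and every even measurable function $s\geq0$,
\begin{equation}\label{key}
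\Ex\av{s(\tilde q)}=\av{s(q)},\qquad \Ex\,\En[\tilde q]\ge\En[q].
\end{equation}
On (T), equality holds only if $q=q_1(x)+q_2(y)$, where both terms change sign under a shift by $\pi$, and $q_1=0$ unless $d=1$. On (S), it holds only if $q(-\mathbf r)=-q(\mathbf r)$.
\end{theorem}

The reason is that $\Ex\,\En[\tilde q]$ is a translation-invariant quadratic form, so it can be compared with $\En$ one Fourier mode at a time. Along a diagonal, both $\cos x$ and $\cos y$ keep frequency one, so the largest scales lose nothing. A mode that is constant along the diagonal would be lost, but the antiperiodic continuation turns it into a square wave, which carries enough energy. Appendix \ref{ap:av} gives the computation.

\subsection{Canonical phase diagram}

For $H\ge0$, let $A(H)\ge0$ solve $\Phi(A)=H$, and define
\begin{equation}\label{W}
W(H)=\frac2\pi\int_0^{A(H)}\sqrt{2(H-\Phi(u))}\,du .
\end{equation}
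This is the action of the oscillator $U''+f(U)=0$, whose period is $2\pi W'(H)$.

\begin{theorem}\label{th:can}
Let $f$ be confining and $b>0$. On (T) and (C),
\begin{equation}\label{exact}
F(b)=\min_{H\ge0}\left[\frac{W(H)}{\sqrt b}-H\right].
\end{equation}
The canonical equilibria are exactly the parallel flows $q=f(u(y-y_0))$, where $y_0$ is arbitrary, $H$ is a minimizer in \eqref{exact}, and
\[
u''+bf(u)=0,\qquad u(0)=A(H),\qquad u'(0)=0 .
\]
On tori with $d=1$ one adds their images under $x\leftrightarrow y$. If $H>0$, then
\begin{equation}\label{param}
b=W'(H)^2,\qquad E=\frac{W(H)}{2W'(H)^3},\qquad C_s(E)=\frac{3W(H)}{2W'(H)}-H .
\end{equation}
On (S), every canonical equilibrium is zonal about some axis, monotone in latitude and odd about the equator.
\end{theorem}

The proof is in appendix \ref{ap:can}. On (T) and (C), the theorem has the following consequences.
\begin{itemize}
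\item The phase diagram does not depend on the shape of the domain.
\item The first transition occurs at $\sqrt{b_c}=\inf_{H>0}W(H)/H$.
\item First-order transitions occur exactly when $\sqrt b$ is the slope of a straight segment of the convex envelope of $W$.
\item A dipole is never a canonical equilibrium, even for $a_4>0$. It can be a microcanonical equilibrium only where the ensembles are inequivalent.
\end{itemize}
The low-energy theory is recovered from the expansion
\begin{equation}\label{Wexp}
W(H)=H-\tfrac38a_4H^2-\left(\tfrac5{12}a_6+\tfrac{45}{64}a_4^2\right)H^3+O(H^4).
\end{equation}

\subsection{Phase diagram at constant energy}

Let $E_{\max}=\sup\{\En[q]\ |\ \av{s(q)}<\infty\}$. On (T) and (C) it equals $\pi^2M^2/24$, by corollary \ref{co:stab} below.

\begin{theorem}\label{th:mic}
\begin{itemize}
\item[(i)] Let $f$ be tanh-like. On (T), (C) and (S), the ensembles are equivalent at every $E\in(0,E_{\max})$, and $b(E)$ is continuous and strictly increasing. The equilibrium is the parallel or zonal flow of theorem \ref{th:can}. It is unique up to the shifts, exchange or choice of axis described there. In any domain with walls and $\gamma=0$, the same conclusions on equivalence and on $b(E)$ hold, with uniqueness up to sign.
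\item[(ii)] Let $f$ be sinh-like. On the square torus, microcanonical equilibria exist for every $E>0$, and all of them are dipoles: after a translation, $q$ is even in $x$ and in $y$, and strictly decreasing in each of them on $[0,\pi]$.
\end{itemize}
\end{theorem}

This extends the low-energy selection rule of \cite{BS} to all energies. The proof is in appendix \ref{ap:mic}. The case $\gamma=0$ uses only a classical convexity argument for fields of one sign, in the spirit of \cite{BO}. At zero circulation that argument becomes available only after theorem \ref{th:can} has fixed the nodal line.

\section{Example: From tanh to sinh}\label{sec:ex}

The family studied numerically in \cite{CB} is
\[
s'(q)=p\tanh^{-1}q+(1-p)\sinh^{-1}q,\qquad p=\tfrac13-2a_4,\qquad -\tfrac13\le a_4\le\tfrac16 .
\]
It has $a_6=a_4/4-7/60$. For $a_4<1/6$ we have $M=1$, so $f$ is confining, and
\[
\frac{s'''(q)}q=\frac{2p}{(1-q^2)^2}-\frac{1-p}{(1+q^2)^{3/2}}
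\]
increases strictly from $-6a_4$ to $+\infty$ on $(0,1)$. Recall that $f''=-s'''/(s'')^3$. Hence, on $u>0$, $f$ is strictly concave if $a_4\le0$, and is convex and then concave if $0<a_4<1/6$.

\subsection{The whole phase diagram on (T) and (C)}

\begin{itemize}
\item For $-1/3\le a_4\le0$, $f$ is tanh-like. The only transition is the continuous one at $b=1$. The microcanonical equilibrium is a parallel flow for all $0<E<\pi^2/24$.
\item For $0<a_4<1/6$, $W'$ first decreases and then increases to infinity (appendix \ref{ap:per}). There is exactly one canonical transition, and it is of first order. Let $H_c$ be the unique positive root of $HW'=W$. At $b_c=W'(H_c)^2$, the energy jumps from $0$ to $E_c=H_c/(2b_c)$. The ensembles are inequivalent for $0<E<E_c$. For $E_c\le E<\pi^2/24$ they are equivalent, and the equilibrium is the parallel flow given by \eqref{param}.
\item For $a_4=1/6$, $f=\sinh$. On the square torus the microcanonical equilibria are dipoles at every energy.
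\end{itemize}

\subsection{The first-order line}

Theorem \ref{th:first}(iii) applies with $\mu=7/60$. On (T), formulas \eqref{exact} and \eqref{Wexp} give $1-b_c\sim\frac{81}{56}a_4^2$. This agrees with \eqref{line}, since $\av{e^4}^2/\av{e^6}=9/10$ for $e=\sqrt2\sin y$. The dipole $\cos x+\cos y$ has a larger fourth moment, but its ratio is only $81/100$.

In a rectangle with walls whose critical mode is simple and is a product of sines, the ratio is also $81/100$, so $1-b_c/\lambda_c\sim\frac{729}{560}a_4^2$. For unit area, aspect ratio $2$ and zero circulation, the critical mode is of this kind \cite{CS,CB}, with $\lambda_c=4\pi^2$. The line is then
\[
a_4\sim\frac{\sqrt{560}}{54\pi}\sqrt{\lambda_c+\beta}\approx0.139\sqrt{\lambda_c+\beta}.
\]
In \cite{CB}, a prefactor $0.13$ was fitted to three points computed at circulation $0.01$.

\section{Physical applications}\label{sec:app}

Suppose that the fine-grained vorticity takes the values $\pm1$ on equal areas. The local probabilities of the two levels are $(1\pm q)/2$, and all Casimir constraints reduce to $\av q=0$. The mixing entropy is $\log2-\av{s(q)}$, with $f=\tanh$. Theorem \ref{th:mic}(i) therefore solves the full MRS problem on (T): at every energy the equilibrium is a pair of opposite parallel jets, with caloric curve \eqref{param}.

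In the formulation of Ellis, Haven and Turkington \cite{EHT}, one prescribes a prior distribution $\rho$ of vorticity, and $\Phi(u)=\log\int e^{u\omega}\rho(d\omega)$. Every symmetric, compactly supported prior of unit variance gives a confining $f$. Theorem \ref{th:can} solves the canonical problem on (T) and (C) for all of them.

Knowing the global minimizers also gives dynamical stability.

\begin{corollary}\label{co:stab}
On (T), every zero-mean field with $|q|\le1$ has $\En[q]\le\pi^2/24$. Equality holds only for the vortex strip $\sgn\sin y$ and its images under isometries.

Let $q_*$ be this strip, or any canonical equilibrium on (T) for a confining $f$. For each $\varepsilon>0$ there is $\delta>0$ such that every Euler solution with bounded vorticity and $\|q(0)-q_*\|_2<\delta$ stays within $\varepsilon$ of the translates of $q_*$, in $L^2$, for all time.
\end{corollary}

The proof is in appendix \ref{ap:stab}. The closest earlier results concern the sinusoidal flows of the first eigenspace \cite{WZ,Elgindi,WWZ}. The flows covered here can be far from sinusoidal. For them $bf'(0)=b$ can be arbitrarily large, whereas Arnol'd's second theorem requires $bf'<1$.

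Several cases remain open. We have assumed an even Casimir and no topography. Tori close to the hexagonal one are not covered by theorem \ref{th:av}. For confining $f$, we do not identify the microcanonical equilibria inside a range of inequivalence. In a general domain with walls and zero circulation, we describe only the first transition. On the sphere, angular momentum is not imposed as a constraint.

\section{Appendix: Equilibria in an arbitrary domain}\label{ap:gen}

\paragraph{Existence and compactness.}
By elliptic regularity, $q\mapsto\psi$ is compact from $L^2$ to the continuous functions. So $\En$ is weakly continuous, while $\av{s(q)}$ is weakly lower semicontinuous by convexity. If $f$ is confining, then for every $\varepsilon>0$
\begin{equation}\label{conf}
\Phi(u)\le\tfrac12\varepsilon^2u^2+C_\varepsilon,\qquad s(q)\ge\frac{q^2}{2\varepsilon^2}-C_\varepsilon .
\end{equation}
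Hence canonical equilibria exist. If $b_n\to b$, equilibria at $b_n$ have a subsequence converging weakly to an equilibrium at $b$, with uniform convergence of $\psi$.

Comparing $\Fr$ at two temperatures shows that the equilibrium energy $E(b)$ is nondecreasing in $b$. For every $q$ we have $-bE(b)\le F(b)\le\av{s(q)}-b\En[q]$. Thus $E(b)\to E_{\max}$ as $b\to\infty$.

\paragraph{The mean-field equation.}
For bounded $\psi$, let $q_b=f(-b\psi-\gamma)$. The constant $\gamma$ is fixed by $\av{q_b}=0$, or is zero if circulation is free. We have $s(q)\ge qu-\Phi(u)$, with equality only at $q=f(u)$. Therefore
\begin{equation}\label{lin}
q_b\ \text{is the unique minimizer of}\ q'\mapsto\av{s(q')+b\psi q'} .
\end{equation}
If $\psi$ is the streamfunction of $q$, convexity of the energy gives
\begin{equation}\label{cvx}
\En[q']\ge\En[q]-\av{\psi(q'-q)} .
\end{equation}
By \eqref{lin} and \eqref{cvx}, $\Fr[q_b]<\Fr[q]$ unless $q=q_b$. So a canonical equilibrium is smooth inside $\D$ and satisfies
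\begin{equation}\label{EL}
q=f(u),\qquad u=-b\psi-\gamma,\qquad -\Delta u=bf(u).
\end{equation}
The function $u$ vanishes somewhere in $\overline\D$, so
\begin{equation}\label{sup}
\|u\|_\infty\le2b\|\psi\|_\infty\le Cb\|q\|_2 .
\end{equation}

\paragraph{Proof of theorem \ref{th:first}(i).}
For $b\le\lambda_c$ and $q\ne0$ we have $\Fr[q]>0$. Hence $b_c=\lambda_c$, and rest is the only equilibrium there. Compactness gives the claim.

\paragraph{Proof of (ii).}
Take equilibria $q_n$ at $b_n\downarrow b_c$ that converge weakly. If the limit is zero, then $q_n\to0$ uniformly by \eqref{sup}, so
\[
b_n>\frac{\av{s(q_n)}}{\En[q_n]}\ge\lambda_c(1+o(1)).
\]
This is impossible when $b_c<\lambda_c$. A nonzero equilibrium then coexists with rest at $b_c$.

Put $r(q)=s(q)-q^2/2$. Testing with $q=Be$, $e\in\Sigma$, gives
\begin{equation}\label{test}
b_c/\lambda_c\le1+2\av{r(Be)}/B^2 .
\end{equation}
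For $a_4>0$ and small $B$, the right side is less than $1$. Finally, change $f$ outside $[-1,1]$, keeping it confining, so that $f(2)=Q$ is large. Then $s(q)\le2|q|$ for $|q|\le Q$, and the choice $B=Q/\|e\|_\infty$ gives $b_c=O(1/Q)$.

\paragraph{Proof of (iii).}
Let $\delta=1-b_c/\lambda_c$. Taking $B^2=3a_4\av{e^4}/(4\mu\av{e^6})$ in \eqref{test} gives the lower bound on $\delta$ in \eqref{line}.

For the upper bound, let $q=Bv$, with $\av{v^2}=1$, be a nonzero equilibrium at $b_c$. Since $\Fr[q]=0$,
\begin{equation}\label{chain}
0<\delta\le1-2b_c\En[v]=-2\av{r(q)}/B^2 .
\end{equation}
The hypotheses give $r(q)\ge c_1q^6-c_2a_4q^4$ on $[-M,M]$, with $c_1>0$. As $\av{r(q)}<0$, H\"older's inequality yields $B^2\le\av{q^6}^{1/3}=O(a_4)$. Near $u=0$ we have $|f(u)|\le2|u|$, uniformly in small $a_4$. So \eqref{sup} shows that $v$ is uniformly bounded. Expanding $r$ in \eqref{chain},
\[
\delta\le1-2b_c\En[v]=\frac{a_4}2\av{v^4}B^2-\frac\mu3\av{v^6}B^4+O(a_4^3)\le\frac{3a_4^2}{16\mu}\frac{\av{v^4}^2}{\av{v^6}}+O(a_4^3).
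\]
In particular $2\lambda_c\En[v]\to1$. By the spectral gap above $\lambda_c$, $v$ approaches $\Sigma$ in $L^2$. Being bounded, it also does so in $L^6$. This proves \eqref{line}.

\section{Appendix: Proof of the averaging inequality}\label{ap:av}

A uniform point on the random half-diagonal, or in the random hemisphere, is uniform in $\D$. Since $s$ is even, this proves the identity in \eqref{key}. We turn to the energy.

\paragraph{Tori.}
Write $q=\sum\hat q_{mn}e^{i(mx+ny)}$, so that $2\En[q]=\sum|\hat q_{mn}|^2/\Lambda(m,n)$. Let $P(y)=q(\xi+\sigma y,y)$ be the restriction to the whole diagonal. Averaging over $\xi$ removes the cross terms in its Fourier coefficients:
\begin{equation}\label{slice}
\Ex_\xi|\hat P_j|^2=\sum_{n+\sigma m=j}|\hat q_{mn}|^2 .
\end{equation}
Split $P=P_o+P_e$ into odd and even frequencies. Definition \eqref{fold} says that
\[
\tilde q(y)=P_o(y)+\sgn\sin(y-\theta)\,P_e(y).
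\]
The square wave has only odd frequencies $l$, with coefficients of squared modulus $4/(\pi^2l^2)$. Thus $\tilde q$ has only odd frequencies $k$, and
\[
\Ex_\theta|\hat{\tilde q}_k|^2=|\hat P_k|^2+\sum_{j\text{ even}}\frac{4|\hat P_j|^2}{\pi^2(k-j)^2}.
\]
Dividing by $k^2$ and summing gives $2\,\Ex_\theta\En[\tilde q]=\sum_jK(j)|\hat P_j|^2$. Here $K(j)=1/j^2$ for odd $j$, and
\[
K(j)=\frac4{\pi^2}\sum_{k\text{ odd}}\frac1{k^2(k-j)^2}\qquad\text{for even }j .
\]
Over all odd integers, $\sum k^{-2}=\pi^2/4$ and $\sum k^{-4}=\pi^4/48$. For even $j\ne0$, we use
\[
\frac{j^2}{k^2(k-j)^2}=\frac1{k^2}+\frac1{(k-j)^2}-\frac2j\left(\frac1{k-j}-\frac1k\right),
\]
whose last term sums to zero. The result is
\[
K(0)=\frac{\pi^2}{12},\qquad K(j)=\frac1{j^2}\quad(j\text{ odd}),\qquad K(j)=\frac2{j^2}\quad(j\ne0\text{ even}).
\]
With \eqref{slice}, we obtain $2\,\Ex\,\En[\tilde q]=\sum\kappa(m,n)|\hat q_{mn}|^2$, where
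\[
\kappa(m,n)=\frac{1+c}2K(n+m)+\frac{1-c}2K(n-m).
\]
It remains to show that $\kappa\ge1/\Lambda$ for $(m,n)\neq(0,0)$.
\begin{itemize}
\item Let $n\ne\pm m$. Jensen's inequality gives
\[
\kappa\ge\Ex\frac1{(n+\sigma m)^2}\ge\frac1{n^2+2cmn+m^2}\ge\frac1\Lambda .
\]
Equality in the three steps requires, in turn, that $m+n$ be odd, that $mn=0$, and that $(d-1)m=0$.
\item Let $n=m$. Since $K(0)>K(2m)$, we have $\kappa>1/(2m^2)\ge1/\Lambda$.
\item Let $n=-m$. Then $\Lambda=(1+d-2c)m^2\ge8m^2/5$, and
\[
\kappa\ge\frac{K(0)+K(2m)}2\ge\frac1{m^2}\left(\frac{\pi^2}{24}+\frac14\right)>\frac5{8m^2}\ge\frac1\Lambda .
\]
\end{itemize}
This proves the inequality and its equality case on (T).

\paragraph{Sphere.}
For a kernel $G(t)$, let $G[q]$ be the average of $G(\mathbf r\cdot\mathbf r')q(\mathbf r)q(\mathbf r')$ over both points. For zero-mean fields, $2\En[q]=G[q]$ with $G=-\log(1-t)$. The odd and even parts of this kernel are
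\[
G_o=\tanh^{-1}t,\qquad G_e=-\tfrac12\log(1-t^2).
\]
Split $q=q_o+q_e$ under $\mathbf r\mapsto-\mathbf r$. Then $2\En[q]=G_o[q_o]+G_e[q_e]$, and $\tilde q=q_o+\sgn(\nu\cdot\mathbf r)q_e$ with $\nu$ a uniform unit vector.

A random great circle separates two points with probability equal to their angle divided by $\pi$. So the random sign has mean zero and covariance $\frac2\pi\arcsin(\mathbf r\cdot\mathbf r')$. This is the classical identity behind random hyperplane rounding \cite{GW}. It follows that
\[
2\,\Ex\,\En[\tilde q]-2\En[q]=D[q_e],\qquad D(t)=\frac2\pi\arcsin t\,\tanh^{-1}t+\frac12\log(1-t^2).
\]
Write $D=\sum_{n\ge1}D_nt^{2n}$ and $\alpha_j=4^{-j}\binom{2j}j$. We have $\arcsin t=\sum_j\alpha_jt^{2j+1}/(2j+1)$, and hence $\sum_j\alpha_j/(2j+1)=\pi/2$. Multiplying the series and using partial fractions,
\[
\pi nD_n=\sum_{j<n}\alpha_j\left(\frac1{2j+1}+\frac1{2n-2j-1}\right)-\frac\pi2
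=\sum_{j<n}\frac{\alpha_j}{2n-2j-1}-\sum_{j\ge n}\frac{\alpha_j}{2j+1}.
\]
In the last expression the first sum is at least $\alpha_{n-1}$. The second is less than $\alpha_{n-1}$, because $\alpha_j/(2j-1)=\alpha_{j-1}-\alpha_j$. So every $D_n$ is positive. As $D(\mathbf r\cdot\mathbf r')$ is square integrable, we may integrate term by term:
\[
D[q_e]=\sum_{n\ge1}D_n\left|\av{q_e\,\mathbf r^{\otimes2n}}\right|^2\ge0 .
\]
If this vanishes, $q_e$ is orthogonal to all even polynomials, so $q_e=0$.

\section{Appendix: Canonical solutions}\label{ap:can}

By \eqref{key}, $\Ex\,\Fr[\tilde q]\le\Fr[q]$. A canonical equilibrium on (T) or (S) must therefore be an equality case of theorem \ref{th:av}.

\paragraph{Reduction to parallel flows.}
On (T) we get $q=q_1(x)+q_2(y)$, and so $u=u_1(x)+u_2(y)$. Applying $\partial_x\partial_y$ to $q=f(u)$ gives
\[
f''(u_1+u_2)\,u_1'\,u_2'=0 .
\]
Suppose that neither $u_i$ is constant. The regular values of each are dense in its range, so $f''$ vanishes on the range of $u$. This range is a neighbourhood of $0$, since $q$ changes sign. That contradicts our assumption on $f$. Hence $q$ depends on $y$ alone, up to the exchange $x\leftrightarrow y$ when $d=1$.

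For (C), identify the two walls to obtain a rectangular torus. In both geometries,
\[
\En[q]=\max_\phi\av{-q\phi-\tfrac12|\nabla\phi|^2},
\]
and the channel has fewer test functions. Its energy is therefore at most the torus energy, with equality exactly when the torus streamfunction is constant on $y=0$. This holds for all zero-mean $q(y)$ and for no nonzero $q(x)$. So the channel equilibria are the torus equilibria that depend on $y$.

\paragraph{The free energy.}
A nonzero $2\pi$-periodic solution of $u''+bf(u)=0$ satisfies $u'^2/(2b)+\Phi(u)=H>0$. It makes an integer number $N\ge1$ of oscillations, and
\[
NW'(H)=\sqrt b,\qquad \av{u'^2}=N\sqrt b\,W(H).
\]
For $q=f(u)$ we have $s(q)=qu-\Phi(u)$ and $\av{qu}=\av{u'^2}/b=2b\En[q]$. Therefore
\begin{equation}\label{value}
\En[q]=\frac{NW(H)}{2b^{3/2}},\qquad \Fr[q]=\frac{\av{u'^2}}{2b}-\av{\Phi(u)}=\frac{NW(H)}{\sqrt b}-H .
\end{equation}
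So $F(b)$ is at least the right side of \eqref{exact}, with rest corresponding to $H=0$.

Conversely, \eqref{conf} gives $W(H)\ge(H-C_\varepsilon)/\varepsilon$. Thus $W(H)/H\to\infty$, and the minimum in \eqref{exact} is attained. A positive minimizer satisfies $W'(H)=\sqrt b$. It yields a $2\pi$-periodic solution with $N=1$, and $q=-u''/b$ has zero mean. This proves \eqref{exact}. The list of equilibria and \eqref{param} now follow from \eqref{value}. Since $W$ is strictly increasing, distinct minimizers $H$ have distinct energies.

To obtain \eqref{Wexp}, substitute $v=\sqrt{2\Phi(u)}$. Then $W'(H)$ is the average over $\theta$ of $du/dv$ at $v=\sqrt{2H}\sin\theta$. From $f(u)=u+a_4u^3+(a_6+3a_4^2)u^5+O(u^7)$, series inversion gives
\[
\frac{du}{dv}=1-\tfrac34a_4v^2-\left(\tfrac56a_6+\tfrac{45}{32}a_4^2\right)v^4+O(v^6).
\]
The averages of $v^2$ and $v^4$ are $H$ and $3H^2/2$, and one integration gives \eqref{Wexp}.

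\paragraph{Reflections and the sphere.}
We use the two-point rearrangement of \cite{BT}. Let a reflection exchange two halves $\D_\pm$ of the sphere or of a rectangular torus. Split $q=q_s+q_a$ into symmetric and antisymmetric parts. Then $\En[q]=\En[q_s]+\En[q_a]$, and the kernel of the second term is the positive Dirichlet Green function of $\D_+$.

Replacing $q_a$ by $|q_a|$ on $\D_+$ only exchanges values of $q$ at mirror points. It strictly increases the energy unless $q_a$ has one sign there. Consequently:
\begin{itemize}
\item[(R)] Let $q$ maximize the energy among its rearrangements, and let $\chi$ be antisymmetric and positive on $\D_+$. Then $q_a$ has on $\D_+$ the weak sign of $\av{q\chi}$, and $q_a=0$ exactly when $\av{q\chi}=0$.
\end{itemize}
Canonical equilibria satisfy this hypothesis. On the sphere, any two points $\mathbf r,\mathbf r'$ are mirror images in the plane normal to $\mathbf r-\mathbf r'$. Taking $\chi$ linear in (R) shows that $q$ is a nondecreasing function of $\mathbf r\cdot\av{q\,\mathbf r}$. It is odd by theorem \ref{th:av}. This completes the proof of theorem \ref{th:can}.

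\section{Appendix: Microcanonical solutions}\label{ap:mic}

\paragraph{Tanh-like relations.}
By theorem \ref{th:can}, after a shift, exchange or rotation, a canonical equilibrium is nonnegative on a fixed half $\D_+$ of the domain and odd across its boundary. This half is the strip $0<y<\pi$ or a hemisphere. In the case $\gamma=0$, take $\D_+=\D$. An equilibrium then has one sign, since otherwise $|q|$ would have more energy. In all cases $\En$ is a quadratic form on $\D_+$ with a positive kernel.

Let $q_1,q_2$ be two equilibria at the same $b$, normalized in this way. Put $q=\sqrt{(q_1^2+q_2^2)/2}$ on $\D_+$, and extend it oddly where needed. By the Cauchy--Schwarz inequality,
\[
2q(\mathbf r)q(\mathbf r')\ge q_1(\mathbf r)q_1(\mathbf r')+q_2(\mathbf r)q_2(\mathbf r'),
\]
so $2\En[q]\ge\En[q_1]+\En[q_2]$. The function $t\mapsto s(\sqrt t)$ is strictly convex, because $s'(q)/q=u/f(u)$ is strictly increasing. Hence $\Fr[q]<F(b)$ unless $q_1=q_2$, which proves uniqueness.

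Uniqueness and compactness make $E(b)$ continuous. Since $s>q^2/2$ for $q\neq0$, it runs from $0$ at $b=\lambda_c$ to $E_{\max}$ as $b\to\infty$. If two temperatures had the same positive energy, they would share an equilibrium. This is impossible, because $-\Delta s'(q)=bq$ determines $b$. Theorem \ref{th:mic}(i) follows.

\paragraph{Sinh-like relations: existence.}
The growth condition gives $s(q)\ge c_1|q|\log|q|-c_2$. The sublevel sets of $\av{s(q)}$ are thus bounded in $L\log L$ and weakly compact in $L^1$. In two dimensions $L\log L$ embeds compactly in $H^{-1}$, by duality from Trudinger's inequality \cite{Tr}. So \eqref{micro} has a minimizer $q$ in $L\log L$. Its streamfunction is bounded, as the Green function is logarithmic.

No field $q'$ can have $\av{s(q')}\le\av{s(q)}$ and $\En[q']>E$. Otherwise a multiple $tq'$ with $t<1$ would do better than $q$. In particular, (R) applies to $q$.

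The function $b\mapsto\av{s(q_b)}$ is continuous and vanishes at $b=0$. It is unbounded, since $|f(u)|\ge|u|$ and $\psi$ is not constant. Choose $b>0$ with $\av{s(q_b)}=\av{s(q)}$. If $q_b\neq q$, then \eqref{lin} and \eqref{cvx} give $\En[q_b]>E$, which was just excluded. So $q$ is bounded and smooth, and satisfies \eqref{EL}.

\paragraph{Parallel flows are excluded.}
Suppose that $u=u(y)$, and put $V=bf'(u)$. From $-u'''=Vu'$ and Wirtinger's inequality,
\[
\av{Vu'^2}=\av{u''^2}\ge\av{u'^2}.
\]
Now $V$ increases strictly with $|u|$, while $u'^2=2b(H-\Phi(u))$ decreases strictly with $|u|$. Chebyshev's inequality gives $\av V\av{u'^2}>\av{Vu'^2}$, so $\av V>1$.

Let $\eta=f'(u)\cos x$. Keeping only the modes $(\pm1,0)$ shows that $\En[\eta]\ge\av{f'(u)}^2/4$. The field
\[
q_\varepsilon=(1+\varepsilon^2\En[\eta]/E)^{-1/2}(q+\varepsilon\eta)
\]
has zero mean and energy $E$. Using $\av{uq}=2bE$ and $s''(q)=1/f'(u)$, we find
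\begin{align*}
\av{s(q_\varepsilon)}-\av{s(q)}&=\varepsilon^2\left(\tfrac14\av{f'(u)}-b\En[\eta]\right)+o(\varepsilon^2)\\
&\le\tfrac14\varepsilon^2\av{f'(u)}\,(1-\av V)+o(\varepsilon^2).
\end{align*}
This is negative for small $\varepsilon$, a contradiction. The same argument excludes $u=u(x)$.

\paragraph{The minimizer is a dipole.}
Apply (R) to $x\mapsto2a-x$, with $\D_+=\{a<x<a+\pi\}$ and $\chi=\sin(x-a)$. If $\av{qe^{ix}}=0$, then $q$ is invariant under all these reflections and is a parallel flow. So we may translate to make $\av{qe^{ix}}>0$.

The choice $a=0$ shows that $q$ is even in $x$. For $0<a<\pi$, $q_a$ is nonpositive on $\D_+$ and not identically zero. By the strong maximum principle, $u(x,y)<u(2a-x,y)$ on $\D_+$. Taking $a$ to be the midpoint of two abscissas in $[0,\pi]$ gives strict monotonicity of $u$, and so of $q$. The variable $y$ is treated in the same way. This proves theorem \ref{th:mic}(ii).

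\section{Appendix: The period function in the example}\label{ap:per}

Assume that $f''$ is positive and then negative on $u>0$. We show that every critical point of the period is a strict minimum, following an argument of Korman, Li and Ouyang \cite{KLO}.

Let $U''+f(U)=0$ with $U(0)=A$ and $U'(0)=0$. The first zero of $U$ is $\tau(A)=\frac\pi2W'(\Phi(A))$. Put $v=-U'$, $w=\partial_AU$, $z=\partial_A^2U$ and $L=d^2/dt^2+f'(U)$. Then
\[
Lv=Lw=0,\qquad Lz=-f''(U)w^2,\qquad LU''=-f''(U)v^2 .
\]
The Wronskian $v'w-vw'$ equals $f(A)>0$, so $w/v$ is strictly decreasing on $(0,\tau]$. Moreover $\tau'(A)=w(\tau)/v(\tau)$.

Suppose that $\tau'(A)=0$. Then $w>0$ on $[0,\tau)$, $w(\tau)=0$ and $\tau''(A)=z(\tau)/v(\tau)$. Integrating $wLz$ and $wLU''$ by parts gives
\[
f(A)\tau''(A)=-\int_0^\tau f''(U)w^3,\qquad \int_0^\tau f''(U)wv^2=0 .
\]
By the second identity, $f''(U)$ changes sign at some $t_0\in(0,\tau)$, necessarily from negative to positive. With $k=w(t_0)/v(t_0)$,
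\[
f(A)\tau''(A)=-\int_0^\tau f''(U)\,w\,(w^2-k^2v^2)>0 .
\]

So $W'$ has at most one critical point. For $a_4>0$ it decreases at first, by \eqref{Wexp}, and it is unbounded. It therefore decreases and then increases to infinity. Since $(HW'-W)'=HW''$ and $W/H\to\infty$, the equation $HW'=W$ has one positive root $H_c$, which minimizes $W/H$. For $b>b_c$, the minimizer in \eqref{exact} is the unique point with $W'=\sqrt b$ on the increasing branch. This gives the diagram of section \ref{sec:ex}.

\section{Appendix: Maximal energy and stability}\label{ap:stab}

Let $|q|\le1$. The velocity $\tilde v(y)$ of the flow $\tilde q$ is antiperiodic and $1$-Lipschitz. It vanishes at some $y_0$, so $|\tilde v(y)|\le\operatorname{dist}(y,y_0+\pi\mathbb Z)$. Hence $\En[\tilde q]\le\pi^2/24$, with equality only for a translate of $\sgn\sin y$. Theorem \ref{th:av} gives $\En[q]\le\pi^2/24$.

Equality forces $q=q_1(x)+q_2(y)$ with antiperiodic terms. It also forces $|q|=1$ almost everywhere, by the identity in \eqref{key} for $s=q^2$. A sum of two independent nonconstant variables cannot take only two values. So one term vanishes, and $q$ is the strip.

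For stability we use a compactness argument of the type introduced by Burton \cite{Burton}. Solutions with bounded vorticity conserve energy, are continuous in time in $L^2$, and are transported by area-preserving maps \cite{Yud}. Let $q_n(0)\to q_*$ in $L^2$, and let $t_n$ be arbitrary times. Write $q_n(t_n)=q_n(0)\circ X_n$ with $X_n$ area-preserving, and put $p_n=q_*\circ X_n$. Then $\|p_n-q_n(t_n)\|_2\to0$ and $\En[p_n]\to\En[q_*]$.

Any weak limit $p$ of $p_n$ has $\En[p]=\En[q_*]$. It also satisfies $\av{s(p)}\le\av{s(q_*)}$, or $|p|\le1$ in the case of the strip. By theorem \ref{th:can} or the equality case above, $p$ is an isometric image of $q_*$. Thus $\|p\|_2=\|p_n\|_2$, and the convergence is strong.

So the set of isometric images of $q_*$ is stable. For $q_*\ne0$ it consists of one circle of translates, or of two disjoint circles when $d=1$. By continuity in time, the solution stays near the circle where it started. This proves corollary \ref{co:stab}.

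\end{document}
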